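\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

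\title{Symbolic powers of toric ideals \\ of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Cowsik's question on the finite generation of symbolic Rees algebras for toric ideals of bipartite graphs. For planar graphs we use a monomial degeneration to show that all symbolic powers agree with the ordinary powers. In general the answer is negative: we give a bipartite graph on $44$ vertices whose toric ideal is generated by quadrics and cubics and has a non-Noetherian symbolic Rees algebra over every field. Finally, we give generators for the Cox ring of the blow-up at a general point of the toric variety of any alcoved polytope, and we show that the corresponding ring for a smooth toric quiver variety need not be finitely generated.
\end{abstract}

\section{Introduction}

In this note we decide whether the toric ideal of a bipartite graph must have a Noetherian symbolic Rees algebra. The $r$-th symbolic power $I^{(r)}$ of a prime ideal $I$ in a polynomial ring consists of the polynomials vanishing to order at least $r$ along the variety of $I$. Cowsik asked whether the algebra $\bigoplus_{r\geq 0} I^{(r)}T^r$ is always Noetherian \cite{Cowsik}. The first counterexample is due to Roberts \cite{Roberts}, and Sannai and Tanaka gave counterexamples over every field \cite{SannaiTanaka}.

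For toric ideals the question asks whether the blow-up of a toric variety at a general point has a finitely generated Cox ring, see \cite{Cutkosky} and the survey \cite{Castravet}. Goto, Nishida, and Watanabe found monomial curves for which the answer is negative in characteristic zero \cite{GNW}. Castravet and Tevelev used these curves to show that $\overline{M}_{0,n}$ is not a Mori dream space for large $n$ \cite{CT}, and further toric examples appear in \cite{GonzalezKaru, CLTU}. In these examples the rays of the fan are far from being a unimodular configuration.

Toric ideals of bipartite graphs lie at the opposite extreme. The ideal $I_G$ of such a graph $G$ consists of the relations among those entries of a matrix of rank one which are indexed by the edges of $G$, see Definition \ref{def:graph}. It is unimodular, so all of its monomial initial ideals are squarefree. For complete bipartite graphs we obtain the ideal of $2\times 2$ minors, whose symbolic Rees algebra is generated by the minors of all sizes \cite{DEP}.

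When $G$ is planar, we can choose an initial monomial for the binomial of every cycle at once, by traversing all cycles in the same rotational direction. The resulting degeneration turns a question about orders of vanishing into a packing problem in the dual graph. This gives the following positive answer.

\begin{Theorem}\label{thm:planar}
If $G$ is a planar bipartite graph, then $I_G^{(r)} = I_G^r$ for all $r \geq 1$ and over every field. In particular, the symbolic Rees algebra of $I_G$ is Noetherian.
\end{Theorem}

For an arbitrary bipartite graph we realise the extended symbolic Rees algebra as a ring of invariants inside the Pl\"ucker algebra of a Grassmannian. Passing to a different affine chart of the Grassmannian leads to our second theorem.

\begin{Theorem}\label{thm:counter}
There is a bipartite graph $G$ with $44$ vertices and $439$ edges such that, over every field, the ideal $I_G$ is generated by quadrics and cubics and its symbolic Rees algebra is not Noetherian.
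\end{Theorem}

The failure is not caused by the density of this graph.

\begin{Corollary}\label{cor:sparse}
There are bipartite graphs of maximum degree $3$ and arbitrarily large girth whose toric ideals have non-Noetherian symbolic Rees algebras.
\end{Corollary}

Both theorems have geometric counterparts. A lattice polytope is \emph{alcoved} if its facet normals are roots of type $A$ \cite{LamPostnikov}. Examples include order polytopes, Gelfand--Cetlin polytopes, and hypersimplices.

\begin{Theorem}\label{thm:blowup}
Let $\widetilde{X}_P$ be the blow-up of the toric variety of a lattice polytope $P$ at the identity of its torus, over an algebraically closed field.
\begin{enumerate}
\item If $P$ is alcoved, then the Cox ring of $\widetilde{X}_P$ is generated by the sections defining the toric divisors, the exceptional divisor, and the strict transforms of finitely many subtori of codimension one.
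\item There is a smooth face $P$ of a transportation polytope for which the Cox ring of $\widetilde{X}_P$ is not finitely generated.
\end{enumerate}
\end{Theorem}

Several earlier works are close to ours. The Gr\"obner bases of cut binomials in Section~\ref{sec:planar} are those of Bayer, Popescu, and Sturmfels \cite{BPS} and of Mohammadi and Shokrieh \cite{MohammadiShokrieh}, who treat graphs with both orientations of every edge. The method of bounding symbolic powers through initial ideals is Sullivant's \cite{Sullivant}. The link between packing theorems and symbolic powers of squarefree monomial ideals is explained in \cite{GVV}, and the packing theorem that we need is Fulkerson's \cite{Fulkerson}. The infinite generation in Theorem \ref{thm:counter} ultimately comes from Nagata's counterexample to Hilbert's fourteenth problem \cite{Nagata14}, in the form given to it by Mukai \cite{Mukai}. We have not found Cowsik's question treated in the literature for unimodular toric ideals as a class, and to our knowledge Theorem \ref{thm:counter} is the first unimodular counterexample. We do not characterise the graphs with a Noetherian symbolic Rees algebra, and we do not claim that $44$ is the least possible number of vertices.

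The paper is organised as follows. Section \ref{sec:prelim} collects the facts we need about symbolic powers of toric ideals. In Section \ref{sec:planar} we degenerate the ideals of cut lattices and prove Theorem \ref{thm:planar}. Section \ref{sec:counter} relates symbolic Rees algebras to the Pl\"ucker algebra and contains the proofs of Theorem \ref{thm:counter} and Corollary \ref{cor:sparse}. The last section proves Theorem \ref{thm:blowup} and gives examples.

\section{Preliminaries}\label{sec:prelim}

We fix a field $\KK$, a finite set $E$, and the polynomial ring $S = \KK[x_e : e \in E]$. A vector $u \in \ZZ^E$ is written as $u^+ - u^-$, where $u^+, u^- \in \NN^E$ have disjoint supports. A lattice $L \subset \ZZ^E$ is \emph{saturated} if $\ZZ^E/L$ is torsion free.

\begin{Definition}
The \emph{toric ideal} of a saturated lattice $L \subset \ZZ^E$ is the prime ideal
\[
I_L = \langle x^{u^+} - x^{u^-} : u \in L\rangle \subset S.
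\]
\end{Definition}

The ring $S$ is graded by $\ZZ^E/L$, and the word \emph{homogeneous} refers to this grading unless another one is specified.

\begin{Definition}\label{def:graph}
Let $G$ be a bipartite graph with edge set $E$. We let $L_G$ be the lattice of all $u \in \ZZ^E$ with $\sum_{e \ni v} u_e = 0$ for every vertex $v$, and we set $I_G = I_{L_G}$.
\end{Definition}

If all edges are directed from the first vertex class to the second, then $L_G$ is the lattice of integer circulations. A polynomial is homogeneous if its monomials, viewed as multigraphs, have the same degree at every vertex. The ideal $I_G$ is generated by the binomials of the chordless cycles of $G$, where a cycle of length $2k$ gives a binomial of degree $k$, see \cite{Villarreal}.

\begin{Definition}
For a prime ideal $I \subset S$ we set $I^{(r)} = I^rS_I \cap S$ if $r \geq 1$, and $I^{(r)} = S$ if $r \leq 0$. The \emph{symbolic Rees algebra} and the \emph{extended symbolic Rees algebra} are
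\[
\cR_+(I) = \bigoplus_{r \geq 0} I^{(r)}T^r \qquad \text{and} \qquad \cR(I) = \bigoplus_{r \in \ZZ} I^{(r)}T^r \subset S[T^{\pm 1}].
\]
\end{Definition}

If $\cR_+(I)$ is Noetherian, then it is finitely generated over its degree zero part $S$. In that case $\cR(I) = \cR_+(I)[T^{-1}]$ is a finitely generated $\KK$-algebra.

\begin{Lemma}\label{lem:order}
Let $u_1, \dots, u_h$ be a basis of a saturated lattice $L$, and set $s_i = x^{u_i}$. The ideal $I_L^{(r)}$ is homogeneous. Write a homogeneous $f \in S$ as $x^b g(s_1, \dots, s_h)$, where $b \in \ZZ^E$ and $g$ is a Laurent polynomial. Then the following are equivalent:
\begin{enumerate}
\item $f \in I_L^{(r)}$;
\item $g$ vanishes to order at least $r$ at $(1, \dots, 1) \in \KK^h$;
\item $f$ vanishes to order at least $r$ at $(1, \dots, 1) \in \KK^E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $L$ is saturated, $s_1, \dots, s_h$ can be completed by further Laurent monomials to a system of coordinates on the torus. In the Laurent ring $\KK[x_e^{\pm 1}]$ the ideal $I_L$ extends to $\mathfrak{p} = \langle s_1 - 1, \dots, s_h - 1\rangle$, and all powers of $\mathfrak{p}$ are primary. No variable lies in $I_L$, so $I_L^{(r)} = \mathfrak{p}^r \cap S$. This ideal is homogeneous because each $s_i$ has degree zero. As $x^b$ is a unit, each of the three conditions says that $g \in \langle s_1 - 1, \dots, s_h - 1\rangle^r$.
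\end{proof}

In particular, the formation of $\cR(I_L)$ commutes with extensions of the field $\KK$.

\begin{Lemma}\label{lem:project}
Let $E \subset E'$, and let $L' \subset \ZZ^{E'}$ be a saturated lattice which projects isomorphically onto a saturated lattice $L \subset \ZZ^E$. If $\cR(I_{L'})$ is finitely generated, then so is $\cR(I_L)$.
\end{Lemma}

\begin{proof}
Since $L$ is a direct summand of $\ZZ^E$, there is a homomorphism $\psi \colon \ZZ^E \to \ZZ^{E' \setminus E}$ with $L' = \{(u, \psi(u)) : u \in L\}$. Let $y$ denote the variables indexed by $E' \setminus E$. The automorphism $x^u \mapsto x^u y^{\psi(u)}$ of $S[y^{\pm 1}]$ carries the extension of $I_L$ to the extension of $I_{L'}$. Symbolic powers commute with localisation and with the adjunction of variables, so
\[
\cR(I_{L'})[y^{-1}] \cong \cR(I_L)[y^{\pm 1}].
\]
The algebra $\cR(I_L)$ is a quotient of the right hand side.
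\end{proof}

\section{Cut lattices and planar graphs}\label{sec:planar}

Let $D$ be a directed multigraph with vertex set $V$ and arc set $E$. We assume that $D$ has a \emph{root} $\rho$, that is, a vertex from which every vertex can be reached by a directed path. For $W \subset V$, let $\delta^-(W)$ and $\delta^+(W)$ be the indicator vectors of the arcs entering and leaving $W$, respectively.

\begin{Definition}
The \emph{cut lattice} $L(D) \subset \ZZ^E$ is generated by the vectors $c_W = \delta^-(W) - \delta^+(W)$. The \emph{cut binomials} of $D$ are
\[
f_W = x^{\delta^-(W)} - x^{\delta^+(W)} \qquad \text{for } \emptyset \neq W \subset V \setminus \{\rho\}.
\]
\end{Definition}

Equivalently, $L(D)$ consists of the vectors whose entry on an arc from $i$ to $j$ is $\varphi(j) - \varphi(i)$, for some $\varphi \in \ZZ^V$. Restriction to the arcs of a spanning tree $A$ is an isomorphism $L(D) \to \ZZ^A$. Hence $L(D)$ is saturated.

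\begin{Theorem}\label{thm:cut}
For every $r \geq 1$, the products of $r$ cut binomials form a Gr\"obner basis of $I_{L(D)}^{(r)}$ with respect to a suitable term order. In particular, $I_{L(D)}^{(r)} = I_{L(D)}^r$.
\end{Theorem}

We first describe the term order. For each vertex $v$ choose a directed path from $\rho$ to $v$, and let $w \in \NN^E$ be the sum of the indicator vectors of these paths. Let $\succ$ be the term order which compares $w$-weights first and breaks ties lexicographically. The same rule orders the Laurent monomials. If $\rho \notin W$, then the path to $v$ contributes $1$ to $w \cdot c_W$ when $v \in W$, and $0$ otherwise. Thus $w \cdot c_W = |W|$, and for every cut binomial we have
\begin{equation}\label{eq:initial}
x^{c_W} \succ 1 \qquad \text{and} \qquad \ini(f_W) = x^{\delta^-(W)}.
\end{equation}

An \emph{arborescence} is a spanning tree $A \subset E$ whose arcs are all directed away from $\rho$. For $m \in \NN^E$ we write $m(A) = \sum_{a \in A} m_a$. The next lemma is an instance of the comparison in \cite{Sullivant}, and we give a direct proof.

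\begin{Lemma}\label{lem:arb}
Let $f \in I_{L(D)}^{(r)}$ be non-zero and homogeneous, with $\ini(f) = x^m$. Then $m(A) \geq r$ for every arborescence $A$.
\end{Lemma}

\begin{proof}
For $a \in A$, let $W_a$ be the set of vertices whose path from $\rho$ in $A$ uses $a$. The vector $c_{W_a}$ has entry $1$ on $a$ and entry $0$ on the other arcs of $A$. These vectors therefore form a basis of $L(D)$, and every $u \in L(D)$ equals $\sum_{a \in A} u_a c_{W_a}$. Set $s_a = x^{c_{W_a}}$ and $b = m - \sum_{a \in A} m_a c_{W_a}$.

If $x^n$ is a monomial of $f$, then $n - m \in L(D)$, and so
\[
x^n = x^b \prod_{a \in A} s_a^{n_a}.
\]
Hence $f = x^b g(s)$, where $g$ is a polynomial. By Equation \eqref{eq:initial} we have $s_a \succ 1$ for all $a$. So $\succ$ restricts to a term order on $\KK[s_a : a \in A]$, for which $\ini(g) = \prod_a s_a^{m_a}$.

By Lemma \ref{lem:order}, the polynomial $g$ is a linear combination of products $\prod_a (s_a - 1)^{k_a}$ with $\sum_a k_a \geq r$. Their initial monomials $\prod_a s_a^{k_a}$ are distinct, so $\ini(g)$ is one of them. Therefore $m(A) \geq r$.
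\end{proof}

We state Fulkerson's optimum arborescence theorem in our notation.

\begin{Theorem}[{\cite{Fulkerson}, see also \cite[Chapter 52]{Schrijver}}]\label{thm:fulkerson}
For $m \in \NN^E$, the minimum of $m(A)$ over all arborescences $A$ equals the largest $r$ for which there are non-empty sets $W_1, \dots, W_r \subset V \setminus \{\rho\}$, not necessarily distinct, with $\delta^-(W_1) + \dots + \delta^-(W_r) \leq m$ coordinatewise.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Write $I = I_{L(D)}$. Products of $r$ cut binomials lie in $I^r \subset I^{(r)}$. Since $I^{(r)}$ is homogeneous, its initial ideal is spanned by the initial monomials of its homogeneous elements. Let $x^m$ be such a monomial. By Lemma \ref{lem:arb} and Theorem \ref{thm:fulkerson}, there are sets $W_1, \dots, W_r$ with $\sum_i \delta^-(W_i) \leq m$. By Equation \eqref{eq:initial}, the monomial $\ini(f_{W_1} \cdots f_{W_r})$ divides $x^m$. So the products form a Gr\"obner basis of $I^{(r)}$. In particular they generate it, and $I^{(r)} = I^r$.
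\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Draw $G$ in the plane and direct its edges from the first class to the second. Let $D$ be the dual graph, where the arc dual to $e$ crosses $e$ from right to left. The graph $D$ is connected. For a face $F$, the vector $c_{\{F\}}$ is the oriented boundary of $F$, which is a circulation. Conversely, $L_G$ is generated by the cycles of $G$, and each cycle is the boundary of the set of faces that it encloses. Hence $L_G = L(D)$.

Suppose that no arc enters some non-empty proper set $W$ of faces. Then $-c_W$ is a non-zero vector in $L_G \cap \NN^E$, which contradicts Definition \ref{def:graph}. So every vertex of $D$ is a root, and Theorem \ref{thm:cut} applies.
\end{proof}

\begin{Example}\label{ex:twobyn}
The toric ideal of $K_{2,n}$ is generated by the maximal minors of a $2 \times n$ matrix. Draw the columns in cyclic order, and let the root be the face between columns $n$ and $1$. The set $W$ of faces between columns $i < j$ gives the minor on these two columns. Up to a reflection of the drawing, its initial monomial is the diagonal term $x_{1i}x_{2j}$. We recover the classical equality of symbolic and ordinary powers for this ideal \cite{DEP}.
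\end{Example}

\begin{Example}
Theorem \ref{thm:planar} fails for the smallest non-planar bipartite graph $K_{3,3}$. The $3 \times 3$ determinant vanishes to order $2$ at the matrix of ones, so it lies in $I_{K_{3,3}}^{(2)}$. However, $I_{K_{3,3}}^2$ contains no non-zero cubic.
\end{Example}

\section{Symbolic powers and the Pl\"ucker algebra}\label{sec:counter}

In this section we construct the graph of Theorem \ref{thm:counter}. By the observation following Lemma~\ref{lem:order}, we may assume that $\KK$ is algebraically closed.

Let $X = (x_{ij})$ be an $N \times N$ matrix of indeterminates, whose entries correspond to the edges of $K_{N,N}$. Let $G$ be obtained from $K_{N,N}$ by deleting a set $\Omega$ of edges.

The \emph{Pl\"ucker algebra} $\cP$ of $\Gr(N, 2N)$ is generated by the maximal minors of a $2N \times N$ matrix of indeterminates. We let $Q_1$ and $Q_2$ be the upper and lower square blocks of this matrix. The rows of $Q_1$ are indexed by the rows of $X$, and the rows of $Q_2$ by the columns of $X$. Let $U$ be the additive group of $N \times N$ matrices over $\KK$ which are supported on $\Omega$. An element $M \in U$ acts on $\cP$ by the row operation
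\begin{equation}\label{eq:action}
(Q_1, Q_2) \longmapsto (Q_1 + MQ_2,\ Q_2).
\end{equation}

\begin{Proposition}\label{prop:plucker}
The algebra $\cR(I_G)$ is isomorphic to the ring of invariants $\cP^U$.
\end{Proposition}

\begin{proof}
Let $I_2$ be the ideal of $2 \times 2$ minors of $X$, which is the toric ideal of $K_{N,N}$. By a theorem of De Concini, Eisenbud, and Procesi, over any field $I_2^{(r)}$ is generated by the products of minors of sizes $k_1, k_2, \dots$ with $\sum_i (k_i - 1) \geq r$, see \cite{DEP} or \cite[Theorem 10.4]{BrunsVetter}. Set $z = T^{-1}$ and $Y = TX$. If $\Delta$ is a minor of size $k$, then $\Delta(X)T^{k-1} = z\Delta(Y)$. Hence $\cR(I_2)$ is generated over $\KK$ by the elements $z\Delta(Y)$, where $\Delta$ runs over all minors, including the empty minor $1$.

Under the identification $z = \det Q_2$ and $Y = Q_1Q_2^{-1}$, these elements are the maximal minors of the $2N \times N$ matrix, up to sign. Thus $\cR(I_2) = \cP$, as subrings of $\KK[Y, z^{\pm 1}] = \KK[X, T^{\pm 1}]$.

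The action \eqref{eq:action} fixes $z$ and sends $Y$ to $Y + M$. So an element of $\KK[X, T^{\pm 1}]$ is invariant if and only if it involves none of the variables indexed by $\Omega$. Therefore
\[
\cP^U = \bigoplus_{r \in \ZZ} \bigl(I_2^{(r)} \cap S\bigr)T^r,
\]
where $S$ is the polynomial ring on the edges of $G$. The gradings defined by $G$ and by $K_{N,N}$ agree on $S$. The order of an element of $S$ at $(1, \dots, 1)$ does not change when variables are adjoined. So $I_2^{(r)} \cap S = I_G^{(r)}$ by Lemma \ref{lem:order}.
\end{proof}

We now choose $\Omega$.

\begin{Definition}\label{def:example}
Let $N = 22$ and
\[
A = \{a_0, a_1, \dots, a_9\}, \qquad B = \{b_1, \dots, b_9, c_1, c_2, c_3\}.
\]
Let $A'$ and $B'$ be further sets of sizes $12$ and $10$. The graph $G$ is obtained from the complete bipartite graph with classes $A \sqcup A'$ and $B \sqcup B'$ by deleting the $45$ edges
\[
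\Omega = \{a_ib_i,\ a_0b_i,\ a_ic_k \ : \ 1 \leq i \leq 9,\ 1 \leq k \leq 3\}.
\]
\end{Definition}

This graph has $22^2 - 45 = 439$ edges. Since $\Omega \subset A \times B$, the group $U$ acts linearly on $\KK^{22} = \KK^A \oplus \KK^B$ by $(y, y') \mapsto (y + My', y')$. In this way we regard $U$ as a subgroup of $\GL_{22}$. Consider the $\GL_{22}$-module of four vectors and one covector,
\[
\cV = (\KK^{22})^{\oplus 4} \oplus (\KK^{22})^*.
\]

\begin{Lemma}\label{lem:chart}
If $\cP^U$ is finitely generated, then so is $\KK[\cV]^U$.
\end{Lemma}

\begin{proof}
Let $C$ and $C'$ be the square submatrices of the $44 \times 22$ matrix with rows indexed by $A \sqcup B$ and by $A' \sqcup B'$, respectively. The action \eqref{eq:action} fixes $C'$ and multiplies $C$ on the left by the corresponding element of $\GL_{22}$. Hence the Pl\"ucker coordinates $\pi = \det C$ and $\pi' = \det C'$ are invariant.

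The entries of $Z = C(C')^{-1}$ are coordinates on the affine chart $\pi' \neq 0$ of the Grassmannian, and $\det Z = \pi/\pi'$. It follows that
\[
\cP^U[\pi^{-1}, (\pi')^{-1}] = \KK[Z, (\det Z)^{-1}]^U[(\pi')^{\pm 1}] = \KK[\GL_{22}]^U[(\pi')^{\pm 1}],
\]
where $U$ acts on $\GL_{22}$ by left multiplication. So $\KK[\GL_{22}]^U$ is finitely generated. The transfer principle \cite[Theorem 9.1]{Grosshans} gives an isomorphism
\[
\KK[\cV]^U \cong \bigl(\KK[\GL_{22}]^U \otimes \KK[\cV]\bigr)^{\GL_{22}}.
\]
The right hand side is the ring of invariants of a reductive group acting rationally on a finitely generated algebra, and is therefore finitely generated.
\end{proof}

The next lemma is the construction of Nagata and Mukai \cite{Nagata14, Mukai}, written in the coordinates in which it will appear.

\begin{Lemma}\label{lem:nagata}
Let $F$ be a field, and let $p_1, \dots, p_9 \in F^3$ be vectors whose $27$ coordinates are algebraically independent over the prime field. Let $t \in F^9$ act on the polynomial ring over $F$ in the variables $z_1, \dots, z_9$, $w_1, \dots, w_9$, and $q = (q_1, q_2, q_3)$ by
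\[
z_i \mapsto z_i, \qquad w_i \mapsto w_i + t_iz_i, \qquad q \mapsto q + \sum_{i=1}^9 t_ip_i.
\]
Then the ring of invariants $\cN$ is not a finitely generated $F$-algebra.
\end{Lemma}

\begin{proof}
Invert the $z_i$, and set $\tau_i = w_i/z_i$ and $\zeta = q - \sum_i \tau_ip_i$. In the coordinates $z, \tau, \zeta$, the group translates $\tau$ and fixes the rest. Hence $\cN = F[z^{\pm 1}, \zeta] \cap F[z, w, q]$. Both rings are graded by $\ZZ^9 \times \ZZ$, where $z_i$, $w_i$, and $q_k$ have degrees $(e_i, 0)$, $(e_i, 1)$, and $(0, 1)$. The elements of $F[z^{\pm 1}, \zeta]$ of degree $(a, d)$ are the products $z^ag(\zeta)$, where $g$ is a ternary form of degree $d$.

For $g \neq 0$, the degree of $g(q - \sum_j \tau_jp_j)$ in $\tau_i$ is $d - \mult_{p_i}(g)$, where we view $p_i$ as a point of $\PP^2$. So $z^ag(\zeta)$ is a polynomial in $z, w, q$ if and only if $\mult_{p_i}(g) \geq d - a_i$ for all $i$. Thus
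\[
\cN \cong \bigoplus_{(a, d)} H^0\Bigl(\Sigma,\ dH - \sum_{i=1}^9 (d - a_i)E_i\Bigr)
\]
is the Cox ring of the blow-up $\Sigma$ of $\PP^2$ at the nine points. Here $H$ is the class of a line and the $E_i$ are the exceptional curves.

We may extend $F$ to its algebraic closure. The blow-up of the plane at nine independent generic points contains infinitely many irreducible curves of self-intersection $-1$ \cite[Theorem 4a]{NagataRational}. Each is the only effective divisor in its class, so any homogeneous generating set of the Cox ring contains a section defining it. Hence $\cN$ is not finitely generated.
\end{proof}

\begin{Proposition}\label{prop:infinite}
The algebra $\KK[\cV]^U$ is not finitely generated.
\end{Proposition}

\begin{proof}
Throughout, $i$ runs from $1$ to $9$. For $M \in U$, let $t_i$ and $u_i$ be the entries at $a_ib_i$ and $a_0b_i$. Let $v_i \in \KK^3$ be the row vector of the entries at $a_ic_1, a_ic_2, a_ic_3$. We place the first three vectors side by side and name the coordinates on $\cV$ as follows.
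\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
 & $a_0$ & $a_i$ & $b_i$ & $c_1, c_2, c_3$ \\
\hline\hline
first three vectors & $y_0$ & $y_i$ & $\beta_i$ & $\Gamma$ \\
\hline
fourth vector & $\eta_0$ & $\eta_i$ & $\xi_i$ & $\gamma$ \\
\hline
covector & $\alpha_0$ & $\alpha_i$ & $\lambda_i$ & $\kappa$ \\
\hline
\end{tabular}
\end{center}
Here $y_0, y_i, \beta_i, \kappa$ are rows of length $3$, $\gamma$ is a column of length $3$, $\Gamma$ is a $3 \times 3$ matrix, and the other entries are scalars. The element $M$ acts by
\[
\begin{aligned}
y_i &\mapsto y_i + t_i\beta_i + v_i\Gamma, &\qquad y_0 &\mapsto y_0 + \textstyle\sum_i u_i\beta_i, \\
\eta_i &\mapsto \eta_i + t_i\xi_i + v_i\gamma, & \eta_0 &\mapsto \eta_0 + \textstyle\sum_i u_i\xi_i, \\
\lambda_i &\mapsto \lambda_i - t_i\alpha_i - u_i\alpha_0, & \kappa &\mapsto \kappa - \textstyle\sum_i \alpha_iv_i,
\end{aligned}
\]
and it fixes the remaining coordinates.

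Let $F$ be the field of rational functions in the invariant coordinates $\alpha_0, \alpha_i, \beta_i, \Gamma, \gamma$. Inverting the non-zero polynomials in these coordinates turns $\KK[\cV]$ into the polynomial ring
\[
R = F[y_0, y_i, \eta_0, \eta_i, \xi_i, \lambda_i, \kappa],
\]
and it turns $\KK[\cV]^U$ into $R^U$. It suffices to show that $R^U$ is not finitely generated over $F$.

We change variables in two steps. First we replace $y_0$ and $\eta_0$ by the pairings of the covector with the four vectors,
\[
\theta = \alpha_0y_0 + \sum_i (\alpha_iy_i + \lambda_i\beta_i) + \kappa\Gamma, \qquad
\theta' = \alpha_0\eta_0 + \sum_i (\alpha_i\eta_i + \lambda_i\xi_i) + \kappa\gamma.
\]
Then we replace $\xi_i$, $\eta_i$, and $\kappa$ by
\[
z_i = \xi_i - \beta_i\Gamma^{-1}\gamma, \qquad w_i = \eta_i - y_i\Gamma^{-1}\gamma, \qquad q = \kappa\Gamma + \sum_i \alpha_iy_i.
\]
Both substitutions are invertible over $F$, so $R = F[\theta, \theta', y_i, \lambda_i, z_i, w_i, q]$. The variables $\theta$, $\theta'$, and $z_i$ are invariant. In $w_i$ and $q$ the terms involving the $v_i$ cancel, and we obtain
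\[
w_i \mapsto w_i + t_iz_i, \qquad q \mapsto q + \sum_i t_i\alpha_i\beta_i.
\]

Since $\KK$ is infinite, an element of $R^U$ remains invariant when the parameters $t_i, u_i, v_i$ take values in $F$. Those transformations with $t = 0$ translate the $y_i$ and $\lambda_i$ arbitrarily and fix all the other new variables. So invariants do not involve $y_i$ or $\lambda_i$, and
\[
R^U = \cN[\theta, \theta'],
\]
where $\cN$ is the ring of Lemma \ref{lem:nagata} for the vectors $p_i = \alpha_i\beta_i$. The coordinates of these vectors are algebraically independent over $\KK$. Hence $\cN$, which is a quotient of $R^U$, is not finitely generated over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $G$ be the graph of Definition \ref{def:example}. By Proposition \ref{prop:plucker}, Lemma~\ref{lem:chart}, and Proposition \ref{prop:infinite}, the algebra $\cR(I_G)$ is not finitely generated. Therefore $\cR_+(I_G)$ is not Noetherian.

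It remains to show that $G$ has no chordless cycle of length at least $8$. Each vertex of such a cycle has at least two non-neighbours on the cycle in the opposite class. So the cycle avoids $A'$ and $B'$. The only neighbour of $c_k$ outside $A'$ is $a_0$, so the cycle avoids $c_1, c_2, c_3$. These are the only neighbours of $a_0$ outside $B'$, so it avoids $a_0$ as well. Among the remaining vertices, the only non-neighbour of $a_i$ in the opposite class is $b_i$. This is a contradiction, and so $I_G$ is generated by quadrics and cubics.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Consider two operations on a bipartite graph. The first replaces a vertex $v$ of degree at least $4$ by a path of length $2$, attaching two of the edges at $v$ to one end of the path and the others to the other end. The second replaces an edge by a path of length $3$, whose first edge we identify with the old edge. In both cases the new graph is bipartite, and the old graph, with its directions, is recovered by contracting a path of length $2$. Contracting a forest maps the circulations of the new graph isomorphically onto those of the old graph. By Lemma \ref{lem:project}, both operations preserve the failure of finite generation.

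Starting from $G$, we apply the first operation until all degrees are at most $3$. We then apply the second until the girth is as large as required.
\end{proof}

\begin{Remark}
The subgroup $U \subset \GL_{22}$ is normalised by the diagonal torus. Popov and Pommerening conjectured that such subgroups have finitely generated invariants in all representations of the ambient group, and positive results are given in \cite{Berczi}. Proposition~\ref{prop:infinite} is incompatible with that conjecture. We use it here only as a tool, and we make no claim of priority for it.
\end{Remark}

\section{Blow-ups of toric varieties}

In this section $\KK$ is algebraically closed. Let $P$ be a full dimensional lattice polytope, with primitive inner facet normals $\nu_e$ for $e \in E$. Evaluating the normals on the ambient lattice of $P$ gives a lattice $L_P \subset \ZZ^E$. In all our examples $L_P$ is saturated. The class group of the toric variety $X_P$ is then the free group $\ZZ^E/L_P$, and its Cox ring is $S$. The next statement is well known, see \cite{Cutkosky, Castravet}.

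\begin{Proposition}\label{prop:cox}
If $L_P$ is saturated and $\dim P \geq 2$, then the Cox ring of $\widetilde{X}_P$ is $\cR(I_{L_P})$. The element $T^{-1}$ defines the exceptional divisor.
\end{Proposition}

\begin{proof}
Every divisor class on $\widetilde{X}_P$ is uniquely the pullback of a class $d$ on $X_P$ minus $r$ times the exceptional divisor, with $r \in \ZZ$. Its sections are the elements of $S_d$ which vanish to order at least $r$ at the identity of the torus. By Lemma \ref{lem:order}, these form the degree $d$ part of $I_{L_P}^{(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
If $\dim P \leq 1$, then the first part is clear. Otherwise, an alcoved polytope lies in $\RR^V/\RR(1, \dots, 1)$ for a finite set $V$, and its facet inequalities have the form $\varphi(j) - \varphi(i) \geq b_{ij}$. Let $D$ have an arc from $i$ to $j$ for each such facet, so that $L_P = L(D)$. If no arc left a non-empty proper set $W \subset V$, then $P$ would be unbounded in the direction of the indicator function of $W$. Hence every vertex of $D$ is a root. By Theorem \ref{thm:cut} and Proposition~\ref{prop:cox}, the Cox ring is generated by the $x_e$, by $T^{-1}$, and by the elements $f_WT$. In the coordinates $(t_i)_{i \in V \setminus \{\rho\}}$ on the torus, $f_WT$ defines the strict transform of the subtorus $\prod_{i \in W} t_i = 1$.

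For the second part, let $G$ be the graph of Definition \ref{def:example}. For $b \in \RR^E_{>0}$ consider
\[
P_b = \{u \in L_G \otimes \RR \ : \ u_e \geq -b_e \text{ for all } e \in E\}.
\]
The translate $P_b + b$ consists of the non-negative matrices supported on $G$ with the same row and column sums as $b$. It is therefore a face of a transportation polytope.

Using vertices of $A'$ and $B'$, we can join the ends of any edge $e$ by two edge-disjoint paths of length $3$ which avoid $e$. This gives a circulation with value $-3/2$ on $e$, values $\pm 3/4$ on the two paths, and value $0$ elsewhere. For $b = (1, \dots, 1)$ it violates only the inequality indexed by $e$. So every inequality defines a facet, and the same holds for all nearby $b$. Choose a generic rational $b$ near $(1, \dots, 1)$ and scale it to be integral. Then $P = P_b$ is simple. Since the incidence matrix of $G$ is totally unimodular, $P$ is a smooth lattice polytope with $L_P = L_G$. By Proposition \ref{prop:cox}, the Cox ring of $\widetilde{X}_P$ is $\cR(I_G)$, which is not finitely generated.
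\end{proof}

\begin{Example}
Let $D$ have three vertices and all six arcs between them. The inequalities $\varphi(j) - \varphi(i) \geq -1$ define a hexagon $P$, and $\widetilde{X}_P$ is the del Pezzo surface of degree $5$. Theorem~\ref{thm:blowup} gives $6 + 1 + 3$ generators, one for each of its ten lines. The graph $D$ is the dual of $K_{2,3}$, and the three cut binomials are the minors from Example \ref{ex:twobyn}.
\end{Example}

\begin{Remark}
The polytope in the second part of Theorem \ref{thm:blowup} has dimension $439 - 43 = 396$. Its toric variety is a moduli space of representations of the quiver $G$ with dimension vector $(1, \dots, 1)$, that is, a toric quiver variety in the sense of \cite{Hille}. In both parts of the theorem the facet normals form a unimodular configuration. Its matroid is graphic in the first part and cographic in the second, and the planar graphs of Theorem \ref{thm:planar} are exactly those for which it is both.
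\end{Remark}

\end{document}
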